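\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nearly Hyper-Bent Functions in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sums $W_{f,d}(a)=\sum_{x\in L}(-1)^{f(x)+\Tr(ax^d)}$, where $L$ is the field of order $2^n$, $f$ is a Boolean function on $L$, $d$ is coprime to $2^n-1$, and $a\in L$, measure the correlation of $f$ with all bijective monomials.
Their largest magnitude is at least $2^{n/2}$.
The functions that attain this bound are called hyper-bent, and they exist only for even $n$.
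We show that the bound is nevertheless asymptotically sharp in odd dimensions: for each $\eps>0$ and a positive proportion of odd $n$, some balanced function has all these sums at most $(1+\eps)2^{n/2}$ in magnitude.
The proof combines a Galois-theoretic study of lifted Gauss sums, a fourth power moment of Gauss periods, and rounding along a tower of subfields.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the finite field of order $q=2^n$, and let $\psi_L(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the absolute trace.
For a Boolean function $f\colon L\to\F_2$, we study the sums
\[
W_{f,d}(a)=\sum_{x\in L}(-1)^{f(x)}\psi_L(ax^d),
\]
where $a\in L$.
Here and below, $d$ is a positive integer coprime to $q-1$.
We put
\[
\mu(f)=q^{-1/2}\max_{a,d}|W_{f,d}(a)|.
\]
The Hamming distance from $f$ to the set of all functions $\Tr(ax^d)+c$ is then $2^{n-1}-2^{n/2-1}\mu(f)$.
This distance is called the {\it generalized nonlinearity} of $f$; the usual nonlinearity involves only $d=1$.
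The sums were introduced as a cryptographic criterion by Gong and Golomb \cite{Gong-Golomb}.
They govern correlation attacks on filter generators, where the attacker is free to change the primitive element \cite{Canteaut-Rotella}.

Parseval's identity gives $\mu(f)\geq 1$, and $f$ is called {\it hyper-bent} when equality holds.
Since the sums are integers, this requires $n$ to be even.
That condition is also sufficient \cite{Youssef-Gong} (see also \cite{Carlet-Gaborit}).

\begin{theorem}[Youssef-Gong, 2001]\label{even}
For every even $n$ there is a function $f$ on $\F_{2^n}$ with $\mu(f)=1$.
\end{theorem}

This leaves the problem of how close to hyper-bent a function can be when $n$ is odd, which Youssef and Gong took up in \cite{Youssef-Gong-Odd}.
A random function has $\mu(f)=O(\sqrt n)$.
To our knowledge, it was not known whether $\mu(f)$ can stay bounded along any infinite sequence of odd $n$.

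For the single exponent $d=1$, the corresponding problem has been solved.
Quadratic functions give the value $\sqrt2$.
Patterson and Wiedemann \cite{Patterson-Wiedemann} improved on this for odd $n\geq 15$ and conjectured that the optimal value tends to $1$, which Schmidt \cite{Schmidt} proved.

\begin{theorem}[Schmidt, 2019]\label{ordinary}
For every $\eps>0$ and all sufficiently large $n$, there is a function $f$ on $\F_{2^n}$ with $\max_a|W_{f,1}(a)|\leq(1+\eps)2^{n/2}$.
\end{theorem}

Our main result gives this bound for all exponents $d$ at once.
We also require $f$ to be {\it balanced}, that is, to take its two values equally often.
Let $\mu_n$ be the minimum of $\mu(f)$ over the balanced functions on $\F_{2^n}$.

\begin{theorem}\label{main}
For every $\eps>0$, the set of odd $n$ with $\mu_n\leq 1+\eps$ has positive lower density.
In particular,
\[
\liminf_{n\to\infty,\ n\ \mathrm{odd}}\mu_n=1.
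\]
\end{theorem}

Thus Parseval's bound cannot be improved by any constant factor in odd dimensions.
Taking $\eps<\sqrt2-1$ shows that the generalized nonlinearity of a balanced function can exceed $2^{n-1}-2^{(n-1)/2}$ for a positive proportion of odd $n$.
If $\alpha$ generates $L^\times$, then every binary m-sequence of period $q-1$ has the form $i\mapsto\psi_L(a\alpha^{di})$ with $a\neq0$.
So the sequence $i\mapsto(-1)^{f(\alpha^i)}$ yields the following consequence.

\begin{corollary}
Let $\eps>0$.
For a positive proportion of odd $n$, there is a binary sequence of period $2^n-1$ whose cross-correlation with every m-sequence of that period, at every shift, has magnitude at most $(1+\eps)2^{n/2}+1$.
\end{corollary}

We do not determine whether $\mu_n\to1$ along all odd $n$.
The construction behind Theorem \ref{main} needs subfields, and it gives nothing when $n$ is prime.
For the remaining dimensions we prove two weaker bounds.

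\begin{theorem}\label{most}
For every $\eps>0$ there is a constant $T$ such that the set of odd $n$ with $\mu_n>T$ has upper density less than $\eps$.
\end{theorem}

\begin{theorem}\label{all}
We have $\mu_n=O(\log n)$ for all $n\geq 2$.
\end{theorem}

The first step in the proof of Theorem \ref{main} follows Schmidt \cite{Schmidt}.
As in \cite{Patterson-Wiedemann}, one takes a function that is constant on the cosets of a multiplicative subgroup, and one then uses the Davenport-Hasse relation to find extension fields in which the relevant Gauss sums are nearly equal.
The number of cosets is odd, so such a function cannot be balanced.
Schmidt repairs this with Spencer's discrepancy theorem \cite{Spencer}, which is effective against the $q$ linear functions.
Against all monomials, whose number is $q^{2-o(1)}$, that step loses a factor of order $\sqrt n$.
We remove the imbalance in stages instead, climbing a tower of subfields.
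At a subfield of order $Q$, fewer than $Q^2$ sums need to be controlled.
The price is that the Gauss periods at each stage must be small.
Deligne's bound guarantees this only for large subfields, so we prove it for the others on average over $n$.

Section \ref{galois} treats Gauss sums and builds the initial function.
Section \ref{moments} bounds the Gauss periods, and Section \ref{rounding} describes the rounding.
Theorems \ref{main}, \ref{most}, and \ref{all} are then proved in Sections \ref{proofmain}, \ref{proofmost}, and \ref{proofall}.
Densities are taken in the set of all positive integers, and implied constants are absolute unless we say otherwise.

\section{Gauss Sums and Galois Action}\label{galois}

In this section and the next, $K$ is the field of order $Q=2^m$, with $m\geq2$.
For a multiplicative character $\chi$ of $K$, let
\[
\tau_K(\chi)=\sum_{x\in K^\times}\chi(x)\psi_K(x).
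\]
Then $\tau_K(1)=-1$, and $|\tau_K(\chi)|=\sqrt Q$ for $\chi\neq1$.
We define numbers of modulus one by setting $\gamma_K(1)=1$ and
\[
\gamma_K(\chi)=-\tau_K(\chi)/\sqrt Q\qquad(\chi\neq1).
\]
If $L$ is the extension of $K$ of degree $k$, and $\N$ is the norm from $L$ to $K$, then the Davenport-Hasse relation \cite{Davenport-Hasse} reads
\begin{equation}\label{DH}
-\tau_L(\chi\circ\N)=(-\tau_K(\chi))^k,
\qquad\text{so that}\qquad
\gamma_L(\chi\circ\N)=\gamma_K(\chi)^k.
\end{equation}
We write $\zeta_e$ for a primitive $e$th root of unity.

\begin{lemma}\label{torsion}
The multiplicative group generated by the numbers $\gamma_K(\chi)$ contains no root of unity of odd order other than $1$.
\end{lemma}

\begin{proof}
The substitution $x\mapsto x^2$ gives $\tau_K(\chi^2)=\tau_K(\chi)$.
So all Gauss sums are fixed by the automorphism $\sigma$ of $\Q(\zeta_{Q-1})$ that squares each root of unity of odd order.
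If $z$ lies in our group, then $z^2$ lies in $\Q(\zeta_{Q-1})$ and is fixed by $\sigma$.
If $z$ also has odd order, this says that $z^4=z^2$, so $z=1$.
\end{proof}

For characters of prime power order, we can bring all the Gauss sums into line by an extension of odd degree.

\begin{lemma}\label{align}
Let $m$ and $M$ be odd, and let $e>1$ be a prime power dividing $Q-1$.
Let $t$ be the number of orbits of multiplication by $2$ on the nonzero residues modulo $e$.
For $0<\delta<1$, the set of odd $s$ such that
\[
|\gamma_K(\chi)^{Ms}-1|<\delta\quad\text{for all $\chi$ with $\chi^e=1$}
\]
has lower density at least $\frac12(\delta/8)^t$.
\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_t$ represent the orbits, under squaring, of the nontrivial characters with $\chi^e=1$.
Since $\gamma_K$ is constant on orbits, it is enough to consider the point $z=(z_1,\dots,z_t)$ with $z_i=\gamma_K(\chi_i)^M$.

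We claim that no monomial $\prod_i z_i^{a_i}$ with $a_i\in\Z$ equals $-1$.
Otherwise, with $A=\sum_i a_i$, we would have
\[
\prod_i(-\tau_K(\chi_i))^{Ma_i}=-Q^{MA/2}.
\]
The left side lies in $\Q(\zeta_e)$, in which $2$ is unramified.
As $mM$ is odd, $A$ must be even.
Modulo the prime ideal $(1-\zeta_e)$ we have $\tau_K(\chi_i)\equiv\tau_K(1)=-1$ and $Q\equiv1$.
So $1\equiv-1$, which is impossible because $e$ is odd.

Let $\mathcal G$ be the closure of the group generated by $z$.
The closure of the group generated by $z^2$ has index at most $2$ in $\mathcal G$.
Every character of $\mathcal G$ is the restriction of a monomial, so the claim shows that the index is $1$.
By Weyl's criterion, the even powers of $z$ are equidistributed in $\mathcal G$, and hence so are the odd powers.

Cut the unit circle into $\lceil7/\delta\rceil\leq8/\delta$ equal arcs, each of length less than $\delta$.
Some product of $t$ arcs meets $\mathcal G$ in a set of Haar measure at least $(\delta/8)^t$.
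Dividing this set by one of its elements moves it into the open set of points whose coordinates are all at distance less than $\delta$ from $1$.
The lemma follows, the factor $\frac12$ being the density of the odd integers.
\end{proof}

For a complex function $F$ on $L^\times$, we define the seminorm
\[
\|F\|=q^{-1/2}\max_{a\neq0,\ d}\Bigl|\sum_{x\in L^\times}F(x)\psi_L(ax^d)\Bigr|.
\]
If $\chi$ is a multiplicative character of $L$ and $dd'\equiv1\pmod{q-1}$, then
\begin{equation}\label{character}
\sum_{x\in L^\times}\chi(x)\psi_L(ax^d)=\chi(a^{-d'})\,\tau_L(\chi^{d'}).
\end{equation}
In particular, $\|\chi\|\leq1$.

\begin{lemma}\label{initial}
Let $e>1$ divide $q-1$, and suppose that $|\gamma_L(\chi)-1|\leq\delta$ whenever $\chi^e=1$.
Then there is a function $F\colon L^\times\to[-1,1]$ of mean zero, constant on the cosets of the group of $e$th powers, with
\[
1-F^2\leq 4/e\qquad\text{and}\qquad\|F\|\leq1+\delta\sqrt e.
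\]
\end{lemma}

\begin{proof}
Let $F$ equal $-1$ on $(e-1)/2$ of the cosets and $(e-1)/(e+1)$ on the other $(e+1)/2$.
Then $F$ has mean zero, and $1-F^2\leq4e/(e+1)^2$.
Write $F=\sum c_\chi\chi$, where $\chi$ runs through the nontrivial characters with $\chi^e=1$.
We have $\sum|c_\chi|^2\leq1$, and so $\sum|c_\chi|\leq\sqrt e$.
By \eqref{character},
\[
-q^{-1/2}\sum_{x\in L^\times}F(x)\psi_L(ax^d)=\sum_\chi c_\chi\,\chi(a^{-d'})\,\gamma_L(\chi^{d'}),
\]
and the right side differs from $F(a^{-d'})$ by at most $\delta\sqrt e$.
\end{proof}

\section{Power Moments of Gauss Periods}\label{moments}

Let $[L:K]=k$, so that $n=mk$.
For $b\in K^\times$, we consider the normalized Gauss period
\begin{equation}\label{period}
\eta_{L/K}(b)=\frac1{\sqrt q}\sum_{\N(x)=b}\psi_L(x)
=\frac1{(Q-1)\sqrt q}\sum_\chi\bar\chi(b)\,\tau_L(\chi\circ\N),
\end{equation}
where $\chi$ runs through all characters of $K^\times$.
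Parseval's identity gives
\begin{equation}\label{second}
\sum_{b\in K^\times}\eta_{L/K}(b)^2\leq1.
\end{equation}
By \eqref{DH}, the number $(-1)^{k-1}\sqrt q\,\eta_{L/K}(b)$ is the Kloosterman sum
\[
\sum_{x_1\cdots x_k=b}\psi_K(x_1+\dots+x_k).
\]
Deligne \cite[\S7]{Deligne} proved that this sum has magnitude at most $kQ^{(k-1)/2}$, so
\begin{equation}\label{deligne}
|\eta_{L/K}(b)|\leq k/\sqrt Q.
\end{equation}
This is of no use when $k\geq\sqrt Q$, but we shall deduce from it a bound that holds for most $k$, however large.
For $k\in\Z$, put
\[
u_k(b)=\frac1{Q-1}\sum_\chi\bar\chi(b)\gamma_K(\chi)^k
\qquad\text{and}\qquad
P_m(k)=\sum_{b\in K^\times}|u_k(b)|^4.
\]
For $k\geq1$, the expansions of $u_k$ and $-\eta_{L/K}$ differ only in the term $\chi=1$, and so
\begin{equation}\label{compare}
|\eta_{L/K}(b)+u_k(b)|\leq\frac1{Q-1}\leq\frac1{\sqrt Q}.
\end{equation}

\begin{lemma}\label{fourth}
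For every positive integer $X$ we have $\sum_{k=1}^XP_m(k)\leq15\,Q^{-1/3}X$.
For every odd $M$ we have
\[
\lim_{X\to\infty}\frac1X\sum_{j=1}^XP_m(Mj)\leq5\,Q^{-1/3}.
\]
\end{lemma}

\begin{proof}
We have $\sum_b|u_k(b)|^2=1$.
For $k\geq1$ we also have $|u_k(b)|\leq2k/\sqrt Q$ by \eqref{deligne} and \eqref{compare}, and therefore $P_m(k)\leq4k^2/Q$.
With $H=\lceil Q^{1/3}\rceil$, this gives
\begin{equation}\label{short}
P_m(k)\leq4Q^{-1/3}\qquad(1\leq k<H),
\end{equation}
which proves the first assertion when $X<H$.

Choose $(\chi_1,\chi_2,\chi_3,\chi_4)$ uniformly among the $(Q-1)^3$ quadruples of characters with $\chi_1\chi_2=\chi_3\chi_4$, and let
\[
z=\frac{\gamma_K(\chi_1)\gamma_K(\chi_2)}{\gamma_K(\chi_3)\gamma_K(\chi_4)}.
\]
Expanding the fourth power shows that $P_m(k)=\E\,z^k$.
In particular, $P_m(0)=1$ and $P_m(-k)=P_m(k)\geq0$.
Let $D_Y(z)=(1+z+\dots+z^{Y-1})/Y$, so that
\[
\E\,|D_Y(z)|^2=\frac1{Y^2}\sum_{|k|<Y}(Y-|k|)P_m(k).
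\]
By \eqref{short},
\begin{equation}\label{fejer}
\E\,|D_H(z)|^2\leq\frac1H+4Q^{-1/3}\leq5Q^{-1/3}.
\end{equation}
If $X\geq H$, choose a multiple $Y$ of $H$ with $2X\leq Y\leq3X$.
Since $D_Y(z)=D_H(z)D_{Y/H}(z^H)$ and $|z|=1$, we have $|D_Y(z)|\leq|D_H(z)|$.
Hence
\[
\frac1Y\sum_{k=1}^XP_m(k)\leq\E\,|D_Y(z)|^2\leq5Q^{-1/3},
\]
and the first assertion follows.

The limit in the second assertion is the probability that $z^M=1$.
By Lemma \ref{torsion}, this is the probability that $z=1$, which is at most the left side of \eqref{fejer}.
\end{proof}

We call a divisor $m\geq2$ of $n$ {\it exceptional} if $P_m(n/m)>2^{-m/6}$.
If $m$ is not exceptional, then \eqref{compare} gives
\begin{equation}\label{small}
|\eta_{L/K}(b)|\leq2^{1-m/24}\qquad\text{for all $b\in K^\times$.}
\end{equation}
It is important that the next bound does not depend on $M$.

\begin{corollary}\label{rare}
Let $M$ be odd and $y\geq2$.
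The set of odd $s$ such that $Ms$ has an exceptional divisor $m\geq y$ has upper density $O(2^{-y/6})$.
\end{corollary}

\begin{proof}
Let $B_m$ be the set of odd $s$ for which $m$ is an exceptional divisor of $Ms$, and let $g=\gcd(m,M)$.
Each $s\in B_m$ has the form $(m/g)j$, where $P_m((M/g)j)>2^{-m/6}$.
By the second assertion of Lemma \ref{fourth} and Markov's inequality, $B_m$ has upper density at most $5\cdot2^{-m/6}$.
By the first assertion, $B_m$ has at most $15MX\,2^{-m/6}$ elements up to $X$, for every $X$.
So for any $y'>y$, the upper density of $\bigcup_{m\geq y}B_m$ is at most
\[
5\sum_{y\leq m\leq y'}2^{-m/6}+15M\sum_{m>y'}2^{-m/6}.
\]
Now let $y'\to\infty$.
\end{proof}

\section{Rounding along a Tower of Subfields}\label{rounding}

We convert real functions into Boolean ones by randomized rounding \cite{Raghavan-Thompson}, using Bernstein's inequality \cite[\S2.8]{BLM} in the following form.
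Let $S$ be a sum of independent real random variables of mean zero, each bounded in magnitude by $B$, and suppose that $S$ has variance at most $V$.
Then for $\lambda>0$,
\begin{equation}\label{bernstein}
\Pr\bigl(|S|>\sqrt{2V\lambda}+B\lambda\bigr)\leq2\exp(-\lambda).
\end{equation}
If $K$ is a subfield of $L$, we say that a function on $L^\times$ {\it has level $K$} if it is constant on the fibers of the norm from $L$ to $K$.
Such a function also has level $K'$ for every field $K'$ between $K$ and $L$.

\begin{lemma}\label{round}
Let $K$ be a subfield of $L$ of order $Q=2^m\geq4$, and suppose that $|\eta_{L/K}|\leq\beta$.
Let $F\colon L^\times\to[-1,1]$ have level $K$ and mean zero, and suppose that $1-F^2\leq\theta\leq1$.
\begin{enumerate}
\item[(i)] There is a function $F'\colon L^\times\to[-1,1]$ of level $K$ and mean zero with $1-F'^2\leq8/\sqrt Q$ and
\[
\|F'\|\leq\|F\|+3\sqrt{\theta m}+8\beta m+2/\sqrt Q.
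\]
\item[(ii)] If $K=L$, then $\mu_n\leq\|F\|+5\sqrt{\theta n}+10n/\sqrt q$.
For this it is enough that the mean of $1-F^2$ be at most $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_b$ be the value of $F$ on the fiber over $b\in K^\times$.
Choose independent signs $G_b\in\{\pm1\}$ with $\E\,G_b=F_b$, and let $G(x)=G_{\N(x)}$.
The variance of $G_b$ is $1-F_b^2$.

For $a\neq0$, the map $x\mapsto ax^d$ carries the fiber over $b$ bijectively onto the fiber over $\N(a)b^d$.
Therefore
\[
q^{-1/2}\sum_{x\in L^\times}(G-F)(x)\psi_L(ax^d)=\sum_{b\in K^\times}(G_b-F_b)\,\eta_{L/K}(\N(a)b^d).
\]
The right side depends on $(a,d)$ only through $\N(a)$ and the residue of $d$ modulo $Q-1$, so there are fewer than $Q^2$ such sums.
Each has terms bounded by $2\beta$, and each has variance at most $\theta$ by \eqref{second}.
Apply \eqref{bernstein} with $\lambda=4m$.
Since $2Q^2\exp(-4m)<1/4$, we have
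\begin{equation}\label{error}
\|G-F\|\leq3\sqrt{\theta m}+8\beta m
\end{equation}
with probability greater than $3/4$.
The mean $c$ of $G$ has expectation zero and variance at most $\theta/(Q-1)\leq2\theta/Q$.
So $|c|\leq2\sqrt{\theta/Q}$ with probability at least $1/2$.
Fix a choice of $G$ with both properties.

For (i), take $F'=(G-c)/(1+|c|)$.
This function has mean zero and values in $[-1,1]$.
Moreover $1-F'^2\leq4|c|$ and $\|F'\|\leq\|G\|+|c|$, which give the stated bounds.

For (ii), note that $|\eta_{L/L}|$ is constant and equal to $q^{-1/2}$.
So we may take $\beta=q^{-1/2}$, and both variance bounds above use only the mean of $1-F^2$.
Extend $G$ by setting $G(0)=1$.
Its sum over $L$ has magnitude at most $2\sqrt{\theta q}+1$, so we can balance it by changing at most half that many signs.
If $(-1)^f$ is the result, then $W_{f,d}(0)=0$, and for $a\neq0$ we have
\[
|W_{f,d}(a)|\leq\sqrt q\,\|G\|+2\sqrt{\theta q}+2.
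\]
Now use \eqref{error}.
\end{proof}

A {\it ladder} for $n$ is a sequence of integers $2\leq m_1<\dots<m_h=n$, each dividing the next, such that no $m_i$ is an exceptional divisor of $n$, and $m_{i+1}\leq2^{m_i/4}$ for $1\leq i<h$.

\begin{proposition}\label{tower}
Let $m_1,\dots,m_h$ be a ladder for $n$.
Let $F\colon L^\times\to[-1,1]$ have level $\F_{2^{m_1}}$ and mean zero, and suppose that $1-F^2\leq\theta\leq1$.
Then
\[
\mu_n\leq\|F\|+5\sqrt{\theta m_1}+O(2^{-m_1/25}).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{round}(i) successively with $K=\F_{2^{m_i}}$ for $i=1,\dots,h-1$, and then apply Lemma \ref{round}(ii).
At step $i$ we may take $\beta=2^{1-m_i/24}$ by \eqref{small}, and we may use in place of $\theta$ the number $\theta_i$ given by
\[
\theta_1=\theta,\qquad\theta_{i+1}=\min\{1,\,8\cdot2^{-m_i/2}\}.
\]
Step $i$ adds at most $5\sqrt{\theta_im_i}+O(m_i2^{-m_i/24})$ to the bound.
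The ladder condition gives $\theta_{i+1}m_{i+1}\leq8\cdot2^{-m_i/4}$.
Since the $m_i$ are distinct integers, all the additions other than $5\sqrt{\theta m_1}$ sum to $O(2^{-m_1/25})$.
\end{proof}

To find ladders we use the standard upper bound sieve (see \cite[Theorem 2.2]{Halberstam-Richert}): for $X>0$ and $z\geq2$,
\begin{equation}\label{sieve}
\bigl|\{1<w\leq X:\text{every prime factor of $w$ exceeds $z$}\}\bigr|=O(X/\log z).
\end{equation}
(The set is empty if $X\leq z$.)
If $s=p_1\cdots p_h$ with primes $p_1\leq\dots\leq p_h$, we call the numbers $s_i=p_1\cdots p_i$, for $0\leq i\leq h$, the {\it partial products} of $s$.

\begin{lemma}\label{gaps}
Let $M$ and $y$ be positive integers with $My\geq100$.
The set of $s$ that have consecutive partial products with $s_i\geq y$ and $Ms_{i+1}>2^{Ms_i/4}$ has upper density $O(1/(My))$.
\end{lemma}

\begin{proof}
For such an $s$, put $u=s_i$.
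Since $Mu\geq100$, we have
\[
p_{i+1}>2^{Mu/4}/(Mu)\geq2^{Mu/8}.
\]
So $s=uw$, where $w>1$ and all prime factors of $w$ exceed $2^{Mu/8}$.
By \eqref{sieve}, a given $u$ accounts for $O(X/(Mu^2))$ values of $s\leq X$.
Sum over $u\geq y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $0<\eps<1$.
It is enough to show that $\mu_n\leq1+O(\eps)$ on a set of odd $n$ of positive lower density.
We need a prime power $e$ dividing $2^m-1$, with $m$ odd, such that $e$ is much larger than $m$ and yet there are few Gauss sums to align.

Let $\ell$ be an odd prime, and let $I=\eps^{-2}$.
Every prime factor of $2^\ell-1$ is congruent to $1$ modulo $\ell$.
If every prime power dividing $2^\ell-1$ were at most $I\ell$, there would be at most $I$ distinct prime factors, and so $2^\ell-1\leq(I\ell)^I$.
This fails for large $\ell$.
We may therefore fix $\ell$, a prime $r$, and a power $e_0>\ell/\eps^2$ of $r$ that exactly divides $2^\ell-1$.

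For $j\geq1$, put
\[
e=e_0r^j\qquad\text{and}\qquad m=\ell r^j.
\]
Then $m$ is odd and $m/e<\eps^2$.
Modulo $e$, the number $2^\ell$ generates the group of residues congruent to $1$ modulo $e_0$, which has order $r^j$.
So $e$ divides $2^m-1$.
For each $i<j$, this group has at most $e_0$ orbits on the residues exactly divisible by $r^i$, and only $e_0$ residues are divisible by $r^j$.
Hence the number $t$ in Lemma \ref{align} is at most $(j+1)e_0$.
Put
\[
\delta=\eps/\sqrt e\qquad\text{and}\qquad\rho=\tfrac12(\delta/8)^t.
\]
With $\eps$, $\ell$, $r$, and $e_0$ fixed, $\log(1/\rho)$ grows at most quadratically in $j$, while $m$ grows exponentially.
So we can fix $j$ large enough that $m\geq100$, that $2^{-m/25}<\eps$, and that the bound in Corollary \ref{rare} for $y=m$ is less than $\rho/3$.
After that, we fix $M=3^Jm$, with $J$ so large that the bound in Lemma \ref{gaps} for $y=1$ is less than $\rho/3$.

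Let $K=\F_{2^m}$.
We apply Lemma \ref{align} with $3^J$ in place of $M$, and we remove the two sets just bounded.
This leaves a set of odd $s$, of lower density at least $\rho/3$, for which the following hold.
\begin{enumerate}
\item[(a)] We have $|\gamma_K(\chi)^{3^Js}-1|<\delta$ whenever $\chi^e=1$.
\item[(b)] No divisor of $Ms$ that is at least $m$ is exceptional.
\item[(c)] All consecutive partial products of $s$ satisfy $Ms_{i+1}\leq2^{Ms_i/4}$.
\end{enumerate}
The corresponding integers $n=Ms$ are odd and have positive lower density.
Fix one of them, and let $L=\F_{2^n}$, so that $[L:K]=3^Js$.

Since $e$ divides $2^m-1$, every character of $L^\times$ with $\chi^e=1$ is obtained from such a character of $K^\times$ by composition with the norm.
By (a) and \eqref{DH}, Lemma \ref{initial} applies.
It gives a function $F$ of level $K$ and mean zero, with $1-F^2\leq4/e$ and $\|F\|\leq1+\eps$.
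By (b), (c), and the bound $m\geq100$, the sequence
\[
m,\ 3m,\ \dots,\ 3^Jm=Ms_0,\ Ms_1,\ \dots,\ Ms=n
\]
is a ladder for $n$.
Proposition \ref{tower} now gives
\[
\mu_n\leq1+\eps+10\sqrt{m/e}+O(2^{-m/25})=1+O(\eps).
\]
Since $\mu_n\geq1$ for all $n$, the statement about the lower limit follows as well.

\section{Proof of Theorem \ref{most}}\label{proofmost}

Let $y\geq100$ be an integer.
For odd $n\geq y$, let $m_1<\dots<m_h=n$ be the partial products of $n$ that are at least $y$.
By Corollary \ref{rare} and Lemma \ref{gaps}, both with $M=1$, they form a ladder for all $n$ outside a set of upper density $O(1/y)$.

If $m_1>y2^y$, then $n=uw$ with $u<y$, where $w>1$ and all prime factors of $w$ exceed $2^y$.
By \eqref{sieve}, such $n$ have upper density $O\bigl(\sum_{u<y}1/(uy)\bigr)=O((\log y)/y)$.

For all remaining odd $n\geq y$, Proposition \ref{tower} with $F=0$ and $\theta=1$ gives $\mu_n=O(\sqrt{y2^y})$.
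Taking $y$ large in terms of $\eps$ completes the proof.

\section{Proof of Theorem \ref{all}}\label{proofall}

Let $w(\xi)$ be the average of the square wave $\operatorname{sgn}\sin(2\pi x)$ over the interval $|x-\xi|\leq1/n$.
Then $w$ is continuous and odd, has period $1$, and takes values in $[-1,1]$.
We have $|w(\xi)|=1$ unless $\xi$ is within $1/n$ of $\frac12\Z$.
The Fourier coefficients of $w$ satisfy $c_0=0$ and
\[
|c_j|=O\bigl(\min\{1/|j|,\,n/j^2\}\bigr)\qquad(j\neq0),
\]
so $\sum_j|c_j|=O(\log n)$.

Let $\alpha$ generate $L^\times$, and define $F(\alpha^i)=w(i/(q-1))$.
Since $w$ is odd, $F$ has mean zero.
We have $F=\sum_jc_j\chi^j$ for a generator $\chi$ of the character group of $L^\times$, so $\|F\|=O(\log n)$ by \eqref{character}.
The mean of $1-F^2$ is at most $4/n+2/(q-1)=O(1/n)$.
Lemma \ref{round}(ii) therefore gives $\mu_n\leq\|F\|+O(1)=O(\log n)$.

\end{document}
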